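\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\red}{\mathrm{red}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
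\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\title[Sheaves on singular K3 surfaces]{Moduli of Sheaves on K3 Surfaces with Kleinian Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $X$ be a projective K3 surface with Kleinian singularities. We show that, for any polarisation and any Mukai vector, the reduced moduli space of semistable sheaves of positive dimension on $X$ is empty, a point, or a normal primitive symplectic variety. We determine numerically when it is nonempty, its dimension, and when it contains a stable sheaf. The moduli scheme itself is often nowhere reduced: when stable sheaves exist, its multiplicity is the largest Betti number of a product of minuscule flag varieties.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

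Moduli spaces of sheaves on smooth K3 surfaces are a principal source of compact symplectic varieties. For a primitive Mukai vector $v$ of positive rank and a general polarisation, the moduli space is nonempty exactly when $v^2\ge-2$, and it is then a point or a hyperk\"ahler manifold of dimension $v^2+2$. This theorem of Mukai, G\"ottsche--Huybrechts, O'Grady and Yoshioka is completed in \cite{Yo01}.

Its counterpart for singular K3 surfaces has been known only in part. Fantechi and Mir\'o-Roig \cite{FM} treat the locus of simple perfect sheaves. Papallo \cite{Pa} assumes that the rank is positive, the determinant is Cartier, the Mukai vector is primitive and the polarisation is general. He then obtains the nonemptiness criterion, and shows that the \emph{normalisation} of the reduced moduli space is a primitive symplectic variety. In this paper we remove all four assumptions, prove that no normalisation is needed, and compute the generic scheme structure.

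Throughout, $X$ is a projective surface with Kleinian singularities whose minimal resolution $\pi\colon S\to X$ is a K3 surface, and $H$ is an ample line bundle on $X$. Let $C_j$, for $j\in J$, be the exceptional curves, and let $Z_x$ be the fundamental cycle over a singular point $x$. A sheaf on $X$ has a Mukai vector
\[v=(r,c,a)=(\operatorname{rk},c_1,\chi-\operatorname{rk})\in\Z\oplus\Cl(X)\oplus\Z\]
and a Hilbert polynomial $P_v(t)=\tfrac12rH^2t^2+(c\cdot H)t+a+r$. As $\Cl(X)$ is finitely generated, $v$ is locally constant in flat families. The semistable sheaves with Mukai vector $v$ therefore define an open and closed subscheme $M_H(v)$ of Simpson's moduli scheme. We always assume that $P_v$ is nonconstant, with positive leading coefficient.

\begin{definition}\label{def:lift}
The \emph{minuscule lift} of $v=(r,c,a)$ is $\tilde v=(r,\tilde c,a)$, where $\tilde c\in\Pic(S)$ is the unique class with
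\[\pi_*\tilde c=c,\qquad \tilde c\cdot C_j\ge0\text{ for all }j,\qquad \tilde c\cdot Z_x\le1\text{ for all }x\]
(see Section~\ref{sec:concentrated}). Put $d(v)=\tilde v^2+2=\tilde c^2-2ra+2$. A decomposition $v=v_1+\dots+v_s$, with $s\ge1$, is \emph{admissible} if each $P_{v_i}$ is a positive multiple of $P_v$ and each $d(v_i)\ge0$.
\end{definition}

Our first result is the following.

\begin{theorem}\label{thm:main}
Let $M=M_H(v)$, with $H$ and $v$ arbitrary.
\begin{enumerate}
\item $M$ is nonempty if and only if $v$ has an admissible decomposition. Its dimension is then the maximum of $\sum d(v_i)$ over these decompositions. It contains a stable sheaf if and only if no decomposition with $s\ge2$ attains the maximum.
\item If $M$ is nonempty, then $M_\red$ is irreducible and normal, and its completed local rings are those of affine quiver varieties. It is either a point or a primitive symplectic variety.
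\item If $M$ contains a stable sheaf, $d(v)=2n>0$ and $\tilde v$ is primitive, then $M_\red$ has a projective symplectic resolution of $K3^{[n]}$-type.
\end{enumerate}
\end{theorem}

The reduced structure is essential here. If $c$ is not Cartier at $x$, then $\tilde c$ has nonzero degree on exactly one curve over $x$, and this curve is a minuscule vertex of the Dynkin diagram of $x$. Let $G_x/P_x$ be the corresponding flag variety. It is a Grassmannian, an even-dimensional quadric, a spinor variety, the Cayley plane or the Freudenthal variety. Let $Y_v=\prod_xG_x/P_x$, the product over all such $x$, and let $\eta$ be an ample class on $Y_v$.

\begin{theorem}\label{thm:mult}
Suppose that $M=M_H(v)$ contains a stable sheaf. Then, for $F$ in a dense open subset of $M$,
\[\widehat\OO_{M,F}\cong\C[[z_1,\dots,z_{d(v)}]]\otimes H^*(Y_v,\C)/(\eta).\]
The multiplicity of $M$ along $M_\red$ is thus the largest Betti number of $Y_v$. In particular, $M$ is generically reduced if and only if $Y_v$ is a point or a projective space.
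\end{theorem}

\begin{remark}
Let $X$ be a Kummer surface with its sixteen nodes, and let $F$ be the anti-invariant part of the direct image of the structure sheaf of the abelian surface. Then $d(v(F))=0$, and the moduli scheme is a point of length $\binom{16}{8}$. Even when $c$ is Cartier, $M$ need not be reduced everywhere; see Remark~\ref{rem:cartier}.
\end{remark}

Sheaves on surfaces with Kleinian singularities have been compared with sheaves on the resolution by Ishii \cite{Is92}, who also studied deformations of reflexive modules \cite{Is00}. Yoshioka \cite{Yo13} constructed the moduli spaces of twisted semistable perverse sheaves that we use. Their morphism to $M_H(v)$ is also the main tool of \cite{Pa}. For quiver varieties as local models in the smooth case, see \cite{AS,To,Da}.

In rank one, normality of the reduced Hilbert schemes of points is due to Craw, Gammelgaard, Gyenge and Szendr\H{o}i \cite{CGGS} and to Craw and Yamagishi \cite{CY}. Gammelgaard \cite{Ga} obtained a bijection between framed sheaves of higher rank and points of quiver varieties. We use the technique of these papers of passing to a corner of an algebra and bounding the size of a minimal lift, and we take the word \emph{concentrated} for that lift from \cite{Ga}. The trace argument in Proposition~\ref{prop:corner} goes back to \cite{Lu98,MOV}. Lemma~\ref{lem:flag} is a quiver counterpart of the description, by Gustavsen and Ile \cite{GI}, of deformations of a singularity together with a reflexive module.

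We do not attempt to describe the embedded components of $M_H(v)$, although Proposition~\ref{prop:local} provides equations for them.

\subsection*{Conventions}
The ground field is $\C$, and stability on $X$ is Gieseker stability with respect to $H$. We also write $H$ for $\pi^*H$. A \emph{primitive symplectic variety} is a normal projective variety with $H^1(\OO)=0$ whose smooth locus carries a unique $2$-form up to scalars, this form being symplectic and extending to a resolution. Paths are composed like functions. For a nonnegatively graded algebra $\Lambda$, we write $\nil\Lambda$ for the category of finite-dimensional modules killed by all elements of sufficiently large degree.

\section{Preliminaries}

We recall what we need about quiver varieties and about perverse sheaves on $S$.

\subsection{Quiver varieties}
Let $Q$ be a finite quiver, possibly with loops, and let $\overline Q$ be its double. Choose signs with $\epsilon(b^*)=-\epsilon(b)$ on the arrows of $\overline Q$. The preprojective algebra $\Pi$ is the quotient of $\C\overline Q$ by the elements
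\[r_i=\sum_{b\text{ ending at }i}\epsilon(b)\,bb^*.\]
It is graded by path length. Let $(\ ,\ )$ be the symmetric Cartan form on $\Z^{Q_0}$. A nonzero $\gamma\in\N^{Q_0}$ with connected support, which pairs nonpositively with each coordinate vector, is a positive root.

Let $\alpha\in\N^{Q_0}$, and let $\theta$ be a rational linear form with $\theta(\alpha)=0$. A $\Pi$-module of dimension vector $\alpha$ is $\theta$-semistable if $\theta\le0$ on all its submodules. Write $\fM_\theta(\alpha)$ for the reduced moduli space of such modules. It is projective over the affine cone $\fM_0(\alpha)$. The fibre $\fL_\theta(\alpha)$ over the vertex parametrises the semistable modules in $\nil\Pi$.

\begin{lemma}\label{lem:quiver}
\begin{enumerate}
\item $\fM_0(\alpha)$ is irreducible and normal. Its dimension is the maximum of $\sum(2-(\gamma_i,\gamma_i))$ over all decompositions $\alpha=\sum\gamma_i$ into positive roots.
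\item If $\alpha$ is a sum of positive roots killed by $\theta$, then $\fL_\theta(\alpha)$ is nonempty and connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is due to Crawley-Boevey \cite{CB02,CB03}. In (2), $\fM_\theta(\alpha)$ is nonempty and irreducible by Bellamy and Schedler \cite{BS}. Its ring of functions is then a graded domain with $\C$ in degree $0$, finite over $\C[\fM_0(\alpha)]$. So the Stein factorisation has exactly one point over the vertex.
\end{proof}

\subsection{Perverse sheaves}
Objects of $D^b(S)$ have Mukai vectors, or \emph{classes}, in $\Z\oplus\Pic(S)\oplus\Z$. The pairing is $\langle E,E'\rangle=-\chi(E,E')$. Let $\Per$ be Bridgeland's heart ${}^0\!\Per(S/X)\subset D^b(S)$. It contains every sheaf $E$ with $R^1\pi_*E=0$.

By Van den Bergh \cite{VdB}, $\Per$ is equivalent to the category of coherent modules over a coherent $\OO_X$-algebra $\mathscr R$. This algebra has an idempotent $e_0$ with $e_0\mathscr Re_0=\OO_X$, and $R\pi_*$ corresponds to the exact functor $E\mapsto e_0E$. In particular, $R\pi_*$ preserves flat families. Its kernel $\cC\subset\Per$ has finite length, with simple objects $S_j=\OO_{C_j}(-1)$. Their classes $s_j=(0,C_j,0)$ form a basis of the kernel of the pushforward $(r,c,a)\mapsto(r,\pi_*c,a)$.

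\begin{lemma}\label{lem:formal}
Let $E_1,\dots,E_n\in\Per$ satisfy $\dim\Hom(E_i,E_j)=\delta_{ij}$. Let $\overline Q$ have $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. Then there is an exact equivalence $\Phi$ from $\nil\Pi$ to the extension closure of the $E_i$, taking the vertex simples to the $E_i$. It carries $(\ ,\ )$ to $-\langle\ ,\ \rangle$.
\end{lemma}
\begin{proof}
The dg category on the $E_i$ is formal, by the formality theorem for such collections in $2$-Calabi--Yau categories \cite{Da}. Iterated extensions of the $E_i$ are therefore the twisted complexes given by nilpotent representations $y$ of $\overline Q$ whose Yoneda square vanishes. By Serre duality this equation is the set of preprojective relations; compare \cite{To}.
\end{proof}

\subsection{Twisted stability}
Let $w$ be a class on $S$ whose Hilbert polynomial $P_w$ with respect to $H$ is nonconstant, with positive leading coefficient. For $u=(r,c,a)$, put $\ell(u)=r$ if $w$ has positive rank. If $w$ has rank zero, we consider only classes $u$ of rank zero, and put $\ell(u)=c\cdot H$.

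Choose an ample line bundle $A$ on $S$, and let $1/\varepsilon$ be a large integer. Then $-\varepsilon A=c_1(G)/\operatorname{rk}G$ for a local projective generator $G$ of $\Per$: take the generator built from $A$ in \cite{VdB}, and add line bundles pulled back from $X$. Set $P^\varepsilon_u=P_u+\varepsilon A\cdot c$. An object of $\Per$ of class $w$ is \emph{twisted semistable} if
\[P^\varepsilon_u(t)\le\frac{\ell(u)}{\ell(w)}P^\varepsilon_w(t)\qquad(t\gg0)\]
for the class $u$ of every proper nonzero subobject. It is \emph{twisted stable} if these inequalities are strict.

This is Yoshioka's $G$-twisted stability \cite{Yo13}. Harder--Narasimhan and Jordan--H\"older filtrations exist, and twisted semistable objects are pure as $\OO_X$-modules. We call $(A,\varepsilon)$ \emph{generic} if the Jordan--H\"older factors of all twisted semistable objects of class $w$ have classes proportional to $w$.

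\begin{theorem}\label{thm:known}
The twisted semistable objects of class $w$ have a projective coarse moduli space. Its reduction $M^\tw(w)$ is nonempty if $w^2\ge-2$, and is smooth of dimension $w^2+2$ at each stable object.

If $w^2\ge0$ and $(A,\varepsilon)$ is generic, then $M^\tw(w)$ is a primitive symplectic variety. Its dimension is $w^2+2$ if $w^2>0$, and is $2k$ if $w$ is $k$ times a primitive isotropic class. If moreover $w$ is primitive, it is a manifold of $K3^{[n]}$-type.
\end{theorem}
\begin{proof}
The moduli space is constructed in \cite{Yo13}. By the large volume limit for perverse sheaves \cite[Section 2]{MYY}, it is a moduli space of Bridgeland semistable objects on $S$; see also \cite[Appendix A]{Pa}. For these spaces, see \cite{BM}, together with \cite{PR,Sa} when $w$ is not primitive.
\end{proof}

\section{Corners of preprojective algebras}

In this section $Q_0=I\sqcup J$, and the full subquiver on $J$ is a disjoint union of Dynkin quivers. Put $e=\sum_{i\in I}e_i$ and $\Lambda=e\Pi e$. The quotient $\Pi/\Pi e\Pi$ is the preprojective algebra of the subquiver on $J$, so it is finite-dimensional.

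\subsection{Modules over the corner}

\begin{lemma}\label{lem:finite}
The algebra $\Lambda$ and the right $\Lambda$-module $\Pi e$ are finitely generated. The functor $V\mapsto eV$ identifies $\nil\Lambda$ with the Serre quotient of $\nil\Pi$ by the modules supported on $J$.
\end{lemma}
\begin{proof}
All long paths lie in $\Pi e\Pi$. Splitting off the first arrow of a path, or both its first and last arrows, shows that $\Pi e/\Pi e\Lambda_+$ and $\Lambda_+/\Lambda_+^2$ vanish in large degrees. This proves finite generation. Hence $\Pi e\otimes_\Lambda-$ maps $\nil\Lambda$ to $\nil\Pi$. It is a fully faithful left adjoint of the exact functor $V\mapsto eV$, which gives the last claim.
\end{proof}

For $m\in\N^I$, let $Z(m)=\Rep(\Lambda,m)/\!\!/\GL(m)$, with its natural scheme structure.

\begin{proposition}\label{prop:corner}
If all entries of $n\in\N^J$ are large, then $V\mapsto eV$ induces an isomorphism $\fM_0(m,n)\cong Z(m)_\red$.
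\end{proposition}
\begin{proof}
Functions on $\fM_0(m,n)$ are generated by traces of cycles of positive length \cite{LP}. In a Dynkin preprojective algebra, every element of positive degree is a sum of commutators \cite{MOV}. Every such cycle is therefore a sum of commutators and of elements $yez$ with $y,z\in\Pi$. Since $\operatorname{tr}(yez)=\operatorname{tr}(ezye)$, the morphism $\fM_0(m,n)\to Z(m)$ is a closed immersion.

Let $V$ be a $\Lambda$-module of dimension vector $m$. By Lemma~\ref{lem:finite}, the dimension of $\Pi e\otimes_\Lambda V$ is bounded in terms of $m$. Adding vertex simples at $J$ gives a $\Pi$-module of dimension vector $(m,n)$ with corner $V$. So the closed immersion is surjective.
\end{proof}

\subsection{One-dimensional modules}\label{sec:presentation}
The algebra $e\C\overline Qe$ is the path algebra on the nontrivial paths from $I$ to $I$ whose interior vertices lie in $J$. Its quotient $\Lambda$ is defined by the relations $r_i$, for $i\in I$, and $pr_jq$, for $j\in J$. Here $q$ is a path from $I$ to $j$, $p$ is a path from $j$ to $I$, and neither meets $I$ elsewhere.

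\begin{lemma}\label{lem:flag}
Let $k$ be a minuscule vertex of a connected Dynkin quiver $\Delta$, with flag variety $G/P$. Add a vertex $\infty$ and an arrow $b\colon\infty\to k$, with $\epsilon(b)=1$. Let $\Pi'$ be the quotient of the doubled path algebra by the relations $r_j$ for $j\in\Delta$ only. Then there is a graded isomorphism
\[(e_\infty\Pi'e_\infty)^\ab\cong H^*(G/P,\C)\]
taking $b^*b$ to a nonzero multiple of the hyperplane class.
\end{lemma}

The proof is independent of the geometry of $X$, and we give it in Appendix~\ref{app}.

\begin{corollary}\label{cor:ab}
Suppose that $I=\{\infty\}$, with $2g$ loops at $\infty$ in $\overline Q$. Suppose that each component of $J$ is joined to $\infty$ either by no edge, or by one edge ending at a minuscule vertex. Let $Y$ be the product of the flag varieties of these vertices, and $\eta$ an ample class on it. Then
\[\C[Z(1)]=\Lambda^\ab\cong\C[z_1,\dots,z_{2g}]\otimes H^*(Y,\C)/(\eta).\]
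\end{corollary}
\begin{proof}
Omit the relation $r_\infty$. By the presentation above and Lemma~\ref{lem:flag}, the abelianisation is then $\C[z_1,\dots,z_{2g}]\otimes H^*(Y,\C)$. The loops contribute only commutators to $r_\infty$. So $r_\infty$ becomes a combination of the hyperplane classes, with all coefficients nonzero. Rescaling each factor by means of its grading turns this combination into $\eta$.
\end{proof}

\section{Sheaves on the surface and on its resolution}

Fix $v$, and put $M=M_H(v)$. Let $\cA$ be the abelian category of semistable sheaves on $X$ with Hilbert polynomial proportional to $P_v$, including $0$. Let
\[\cB=\{E\in\Per\mid R\pi_*E\in\cA\}.\]
It is closed under kernels, cokernels and extensions in $\Per$, and contains $\cC$.

\subsection{Concentrated lifts}\label{sec:concentrated}
The functor $R\pi_*$ has the fully faithful left adjoint $\mathscr Re_0\otimes-$ and the fully faithful right adjoint $\mathscr Hom(e_0\mathscr R,-)$.

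\begin{definition}
The \emph{concentrated lift} $F^\con$ of a coherent sheaf $F$ on $X$ is the image of the natural map $\mathscr Re_0\otimes F\to\mathscr Hom(e_0\mathscr R,F)$.
\end{definition}

By adjunction, $F^\con$ is the unique object with direct image $F$ that has no nonzero subobject or quotient in $\cC$. It has the same endomorphisms as $F$. It follows that the simple objects of $\cB$ are the $S_j$ and the concentrated lifts of the stable sheaves in $\cA$. Since $\cA$ and $\cC$ have finite length, so does $\cB$. By Serre duality, nonisomorphic simple objects $E,E'$ satisfy
\begin{equation}\label{eq:simple}
\langle E,E'\rangle\ge0,\qquad\langle E,E\rangle\ge-2.
\end{equation}

A class $u$ on $S$ determines a weight $(\langle u,s_j\rangle)_j$ of the root system with vertex set $J$. Adding $s_j$ to $u$ subtracts the $j$th simple root from this weight. So the lifts of $v$ correspond bijectively to a coset of the root lattice in the weight lattice. Such a coset has a least dominant element for the dominance order. It is the only dominant element which, on each component, is zero or a minuscule fundamental weight \cite{St}. The corresponding lift is the class $\tilde v$ of Definition~\ref{def:lift}.

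Write $\Sigma(w)$ for the set of isomorphism classes of semisimple objects of $\cB$ of class $w$.

\begin{lemma}\label{lem:points}
If $F$ has Mukai vector $v$ and $F^\con$ has class $u$, then $\tilde v=u+\sum n_js_j$ with all $n_j\ge0$. The functor $R\pi_*$ induces a bijection $\Sigma(\tilde v)\to M(\C)$.
\end{lemma}
\begin{proof}
There are no nonzero morphisms between $F^\con$ and $S_j$ in either direction, so $\langle u,s_j\rangle=\dim\Ext^1(F^\con,S_j)\ge0$. Thus the weight of $u$ is dominant, which gives the first claim. For polystable $F$, the only element of $\Sigma(\tilde v)$ over $F$ is then $F^\con\oplus\bigoplus S_j^{n_j}$.
\end{proof}

\subsection{The local structure}
Let $F=\bigoplus_{i\in I}F_i^{m_i}$ be a point of $M$, with the $F_i$ stable and pairwise distinct. Apply Lemma~\ref{lem:formal} to the $F_i^\con$ and the $S_j$. We obtain a quiver with vertex set $I\sqcup J$, the \emph{quiver of $F$}. Its subquiver on $J$ is the dual graph of the exceptional curves, so the previous section applies to it.

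\begin{proposition}\label{prop:local}
There is an isomorphism $\widehat\OO_{M,F}\cong\widehat\OO_{Z(m),0}$.
\end{proposition}
\begin{proof}
Let $\cA_F\subset\cA$ be the extension closure of the $F_i$. Its preimage $\cB_F\subset\cB$ is the extension closure of the $F_i^\con$ and the $S_j$. The functor $R\pi_*\colon\cB_F\to\cA_F$ is exact and has a fully faithful left adjoint. Lemmas~\ref{lem:formal} and~\ref{lem:finite} therefore give equivalences
\[\cA_F\simeq\cB_F/\cC\simeq\nil\Lambda.\]
They take $F$ to the module $V$ at the origin of $\Rep(\Lambda,m)$.

Let $B$ be a local Artin $\C$-algebra. A deformation of $F$ over $B$ is an object $\mathscr F\in\cA_F$ with an action of $B$, such that $-\otimes_B\mathscr F$ is exact on finite $B$-modules, together with an isomorphism $\C\otimes_B\mathscr F\cong F$. These conditions involve only the $\C$-linear abelian category. Hence $F$ and $V$ have isomorphic deformation functors.

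We finally recover each completed local ring from its deformation functor. Both schemes are good quotients, and the two points are closed orbits with stabiliser $\GL(m)$. By Luna's theorem, each ring is the ring of $\GL(m)$-invariants in the completed local ring of a slice. The slice carries a versal family. Two of its $B$-points give isomorphic deformations exactly when they are conjugate under the kernel of $\GL(m)(B)\to\GL(m)(\C)$. As $\GL(m)$ is connected, the invariants are precisely the natural transformations from the deformation functor to the functor $B\mapsto B$.
\end{proof}

\begin{corollary}\label{cor:normal}
For large $n$ we have $\widehat\OO_{M_\red,F}\cong\widehat\OO_{\fM_0(m,n),0}$. In particular, $M_\red$ is normal.
\end{corollary}
\begin{proof}
For excellent rings, completion commutes with reduction, and it preserves and detects normality. Apply Proposition~\ref{prop:corner} and Lemma~\ref{lem:quiver}(1).
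\end{proof}

\subsection{Comparing stability conditions}
Let $w$ be a class on $S$ such that $P_w$ is a positive multiple of $P_v$. For a class $u$, define $\xi(u)$, $\delta(u)$ and $\theta(u)$ by
\[u=\frac{\ell(u)}{\ell(w)}w+(0,\xi(u),\delta(u)),\qquad\theta(u)=A\cdot\xi(u).\]
Then $\theta(w)=0$, $\theta(s_j)>0$, and
\begin{equation}\label{eq:difference}
P^\varepsilon_u-\frac{\ell(u)}{\ell(w)}P^\varepsilon_w=(H\cdot\xi(u))\,t+\delta(u)+\varepsilon\theta(u).
\end{equation}
Classes of objects of $\cB$ have $H\cdot\xi=\delta=0$.

\begin{lemma}\label{lem:stability}
There is a generic $(A,\varepsilon)$ with the following property. An object $E\in\Per$ of class $w$ is twisted semistable if and only if $E\in\cB$ and $\theta\le0$ on its subobjects in $\cB$. It is twisted stable if and only if, in addition, $\theta<0$ on those that are proper and nonzero.
\end{lemma}
\begin{proof}
For any $A$, let $U$ be the set of classes $u$ with
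\[u^2\ge-2,\qquad0<\ell(u)\le\ell(w),\qquad H\cdot\xi(u)=0,\qquad\delta(u)\ge-|\theta(u)|.\]
Write $w=(r,c,a)$ and $\mu=\ell(u)/\ell(w)$. For $u\in U$ we have
\[-2\le u^2\le\mu^2w^2+2\mu\,c\cdot\xi+2\mu r|A\cdot\xi|+\xi^2.\]
Since $H^\perp$ is negative definite and $\ell(w)\xi$ is integral, $\xi$ takes finitely many values on $U$.

In particular, the composition factors in $\cB$ of objects of class $w$ have only finitely many classes. At most $\ell(w)$ factors of such an object lie outside $\cC$, and they determine the multiplicities of the $S_j$. So subquotients in $\cB$ of these objects also have finitely many classes. Choose $A$ so that $\theta$ vanishes on none of them, except those proportional to $w$. Then choose $\varepsilon\le1$ with $\varepsilon|\theta|<1/\ell(w)$ on $U$. Note that $\ell(w)\delta$ is always an integer.

Let $E$ be twisted semistable, and put $F=R\pi_*E$. Then $F$ is pure, because $E$ is. If $F$ is not semistable, it has a stable subsheaf $F'$ with larger reduced Hilbert polynomial. The subobject of $E$ generated by $F'$ has no nonzero subobject or quotient in $\cC$, so it is $F'^{\,\con}$. Its class $u$ therefore has $u^2\ge-2$. Twisted semistability forces $H\cdot\xi(u)=0$, and hence $\delta(u)>0$. Thus $u\in U$, and \eqref{eq:difference} is positive, a contradiction. So $E\in\cB$, and the conditions on $\theta$ follow from \eqref{eq:difference}.

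Conversely, suppose that $E\in\cB$ and that $\theta\le0$ on its subobjects in $\cB$. Then $E$ has no nonzero subobject in $\cC$, so it is pure. Let $E'\subset E$ be a twisted stable subobject whose class $u$ makes \eqref{eq:difference} nonnegative. Semistability of $R\pi_*E$ gives $H\cdot\xi(u)=0$ and $\delta(u)\le0$. Then $u\in U$ and $\delta(u)>-1/\ell(w)$, so $\delta(u)=0$. Hence $E'\in\cB$, and \eqref{eq:difference} equals $\varepsilon\theta(u)$. Both semistability and stability can be tested on twisted stable subobjects, so this proves the converse.

If $E'$ is the first step of a twisted Jordan--H\"older filtration of $E$, the same argument gives $E'\in\cB$ and $\theta(u)=0$. So $u$ is proportional to $w$. Repeating this for $E/E'$ shows that $(A,\varepsilon)$ is generic.
\end{proof}

\section{Proof of the main theorems}

\subsection{Removing the fixed part}
Assume that $M$ is nonempty. Call a class \emph{nef} if it pairs nonnegatively with every simple object of $\cB$.

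\begin{lemma}\label{lem:fixed}
There are a nef class $w$ and a semisimple object $T\in\cB$ such that $E\mapsto R\pi_*(E\oplus T)$ is a bijection $\Sigma(w)\to M(\C)$. If $w=0$, then $M_\red$ is a point and $d(v)\le0$. Otherwise $w^2\ge\max(0,\tilde v^2)$ and $\ell(w)>0$.
\end{lemma}
\begin{proof}
Begin with $w=\tilde v$ and $T=0$, using Lemma~\ref{lem:points}. Suppose that a simple object $T'$ of class $u$ has $\langle w,u\rangle<0$. By \eqref{eq:simple}, it is a summand of every element of $\Sigma(w)$, and $u^2=-2$. We may then replace $(w,T)$ by $(w-u,T\oplus T')$. This shortens the objects in $\Sigma(w)$, so the process ends. It does not decrease $w^2$.

If it ends at $0$, the preceding class has square $-2$, so $d(v)\le0$. Otherwise $w$ is nef and is a sum of classes of simple objects, so $w^2\ge0$. As the span of the $s_j$ is negative definite, $\ell(w)>0$.
\end{proof}

\subsection{A birational morphism}
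Suppose that $w\ne0$, and choose $(A,\varepsilon)$ as in Lemma~\ref{lem:stability}. Since $R\pi_*$ preserves flat families, we get a morphism
\[f\colon M^\tw(w)\to M_\red,\qquad E\mapsto R\pi_*(E\oplus T).\]

\begin{proposition}\label{prop:birational}
The morphism $f$ is surjective and birational.
\end{proposition}
\begin{proof}
Let $F\in M$ correspond to $E_0\in\Sigma(w)$. Let $\alpha$ be the dimension vector of $E_0$ on the quiver of $F$. By Lemma~\ref{lem:stability}, the twisted semistable objects over $F$ are the $\Phi(V)$, where $V\in\nil\Pi$ is $\theta$-semistable of dimension vector $\alpha$.

All these $V$ are modules over one finite-dimensional quotient $\overline\Pi=\Pi/\Pi_{\ge N}$. On $\overline\Pi$-modules, the exact functor $\Phi$ is the tensor product with the $\overline\Pi$-flat object $\Phi(\overline\Pi)$. So $\Phi$ takes families of such modules to flat families. Hence $f^{-1}(F)$ is the image of a morphism $\fL_\theta(\alpha)\to M^\tw(w)$.

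Write $\alpha=\sum\gamma_i$ according to the connected components of its support, and let $u_i$ be the class of $\gamma_i$. As $w$ is nef, each $\gamma_i$ pairs nonpositively with all coordinate vectors, so it is a root. Also $u_i^2=\langle u_i,w\rangle\ge0$, whence $\ell(u_i)>0$. For $i\ne j$ we have $\langle u_i,u_j\rangle=0$, so the class
\[u_i/\ell(u_i)-u_j/\ell(u_j)\]
has nonnegative square. Its Hilbert polynomial vanishes, so it lies in the negative definite space $H^\perp$, and it must be zero. Thus every $u_i$ is proportional to $w$, and there is only one if $w^2>0$. In particular $\theta(\gamma_i)=0$. By Lemma~\ref{lem:quiver}(2), every fibre of $f$ is nonempty and connected.

It remains to show that $\dim M\ge\dim M^\tw(w)$. Corollary~\ref{cor:normal} gives $\dim M\ge\dim\fM_0(\alpha)$. If $w^2>0$, then $\alpha$ is a root, and Lemma~\ref{lem:quiver}(1) gives $\dim M\ge w^2+2$.

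Now let $w=kw_0$, with $w_0$ primitive and isotropic. By Theorem~\ref{thm:known} and Lemma~\ref{lem:stability}, there is some $E_1\in\Sigma(w_0)$. As above, its dimension vector is a sum of isotropic roots. Take $E_0=E_1^{\oplus k}$. Then $\alpha$ is a sum of at least $k$ isotropic roots, so $\dim M\ge2k$.
\end{proof}

\subsection{Stable sheaves}

\begin{lemma}\label{lem:stable}
Suppose that $M$ contains a stable sheaf. Then $\dim M=d(v)$, and $\tilde v$ is nef if $d(v)>0$. A general $F\in M$ is stable, with $F^\con$ of class $\tilde v$.
\end{lemma}
\begin{proof}
Let $F$ be stable, let $u$ be the class of $F^\con$, and write $\tilde v=u+s$ with $s=\sum n_js_j$. If $s\ne0$, then $\langle\tilde v,s\rangle\ge0$ and $s^2\le-2$, so
\begin{equation}\label{eq:gap}
\langle u,s\rangle\ge2,\qquad\tilde v^2-u^2\ge2.
\end{equation}
A simple object pairing negatively with $\tilde v$ is a summand of $F^\con\oplus\bigoplus S_j^{n_j}$, and it is not one of the $S_j$. So if $\tilde v$ is not nef, then $u^2+\langle u,s\rangle<0$. This forces $s=0$ and $\tilde v^2=-2$. In that case $w=0$, and all the claims hold.

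Otherwise we take $w=\tilde v$. The modules over $F$ have dimension vector $(1,n)$. Such a module is $\theta$-semistable exactly when it has no nonzero submodule supported on $J$, and it is then stable. So $M^\tw(\tilde v)$ contains stable objects, and Proposition~\ref{prop:birational} gives $\dim M=d(v)$.

Moreover, $\fL_\theta(1,n)$ maps injectively to $f^{-1}(F)$. It is the central fibre of a Nakajima quiver variety of finite type and of dimension $\tilde v^2-u^2$, in which it is Lagrangian \cite[Theorem 5.8]{Na}. By \eqref{eq:gap} it is infinite if $s\ne0$. Stability is open, $M$ is irreducible and $f$ is birational, so a general $F$ is stable and has $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (2). Normality and the local description are Corollary~\ref{cor:normal}. If $w=0$, then $M_\red$ is a point. Otherwise it is irreducible by Proposition~\ref{prop:birational}, and $f$ is an isomorphism outside a subset of codimension two in $M_\red$. The symplectic form of $M^\tw(w)$ thus gives one on the smooth locus of $M_\red$. It extends to any resolution of $M^\tw(w)$, which also resolves $M_\red$. So $M_\red$ has symplectic, hence rational Gorenstein, singularities \cite{Be}. Both $H^1(\OO)$ and the $2$-forms on the smooth locus can therefore be computed on the common resolution \cite{Nam}. This proves (2).

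Part (3) follows from Lemma~\ref{lem:stable}, Proposition~\ref{prop:birational} and Theorem~\ref{thm:known}.

For (1), let $v=\sum v_i$ be admissible. Applying Theorem~\ref{thm:known} and Lemma~\ref{lem:stability} to $\tilde v_i$ shows that $M_H(v_i)$ is nonempty. Its dimension is at least $d(v_i)$, by Lemma~\ref{lem:fixed} and Proposition~\ref{prop:birational}. The direct sum morphism
\[\prod_iM_H(v_i)\to M\]
has finite fibres. So $M$ is nonempty, and $\dim M\ge\sum d(v_i)$. If $M$ contains a stable sheaf and $s\ge2$, the image is a proper closed subset of the irreducible scheme $M$, and the inequality is strict.

Conversely, by boundedness, $M$ is covered by the images of finitely many products of nonempty stable loci. By Lemma~\ref{lem:stable}, each of these belongs to an admissible decomposition and has dimension $\sum d(v_i)$. So if $M$ is nonempty, some admissible decomposition attains $\dim M$. If $M$ contains no stable sheaf, this decomposition has $s\ge2$.
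\end{proof}

\subsection{The scheme structure}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Take $F$ general, as in Lemma~\ref{lem:stable}. The quiver of $F$ has $I=\{\infty\}$, with $\tilde v^2+2$ loops at $\infty$ in its double, and $\langle\tilde v,s_j\rangle=\tilde c\cdot C_j$ edges from $\infty$ to $j$. Proposition~\ref{prop:local} and Corollary~\ref{cor:ab} now give the completed local ring.

The cohomology of $Y_v$ is even. By the hard Lefschetz theorem, the dimension of $H^*(Y_v)/(\eta)$ is therefore the largest Betti number of $Y_v$. It equals $1$ exactly when $\eta$ generates the cohomology. By the table in Appendix~\ref{app}, this happens only for a point or a projective space.
\end{proof}

\begin{remark}\label{rem:cartier}
Suppose that $X$ has two nodes $x,y$, with exceptional curves $C_x,C_y$. Let $F$ be the ideal sheaf of $\{x,y\}$, so that $v=(1,0,-1)$. Then $F^\con=\OO_S(-C_x-C_y)$. Its vertex has no loops, and is joined by two edges to each of the two curves. By Section~\ref{sec:presentation} and Proposition~\ref{prop:local}, $M$ is given formally at $F$ by pairs of $2\times2$ matrices with
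\[N_x^2=N_y^2=0,\qquad\operatorname{tr}N_x+\operatorname{tr}N_y=0.\]
The function $\operatorname{tr}N_x$ is a nonzero nilpotent. So $M_H(1,0,-1)$ is generically reduced, but not reduced.
\end{remark}

\appendix
\section{The ring attached to a minuscule vertex}\label{app}

Here we establish Lemma~\ref{lem:flag}. Put $D=(e_\infty\Pi'e_\infty)^\ab$. Let $W$ be the Weyl group of $\Delta$, let $h$ be its Coxeter number, and let $\varpi$ be the fundamental weight at $k$, with stabiliser $W_k$.

\begin{lemma}\label{lem:series}
The graded algebras $D$ and $H^*(G/P,\C)$ have the same Hilbert series.
\end{lemma}
\begin{proof}
We first show that $D$ is finite-dimensional. The proof of Lemma~\ref{lem:finite} applies to $\Pi'$. So $D$ is finitely generated, and every character of $D$ is the corner of a finite-dimensional simple $\Pi'$-module $V$. For $j\in\Delta$, the relation $r_j$ gives a complex
\[V_j\to\bigoplus_{l\text{ adjacent to }j}V_l\to V_j.\]
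By simplicity, the first map is injective and the second is surjective. So subtracting $\dim V_j$ times the $j$th simple root from $\varpi$, for all $j$, leaves a dominant weight. As $\varpi$ is minuscule, all the $V_j$ vanish. Thus $D$ has just one character, and is finite-dimensional.

Next we find a presentation. Let $\mathcal G$ be the dg preprojective algebra of $\Delta$. It is obtained from $\C\overline\Delta$ by adding loops $t_j$, of homological degree $1$ and length $2$, whose differentials are the preprojective relations. Its $H_0$ is the preprojective algebra $\Pi_\Delta$. Its $H_1$ is the graded dual of $\Pi_\Delta$, the dual of the part of length $n$ being placed in length $2h-2-n$ \cite{BBK,He}.

Form the same dg algebra for $\Pi'$, so that the differential of $t_k$ acquires the term $bb^*$. Its corner at $\infty$ is free on $L=b^*\mathcal Gb$. Abelianising gives $D=H_0(\operatorname{Sym}L,\partial)$, where the linear part of $\partial$ is the differential of $\mathcal G$. Pass to the minimal model of this free graded-commutative dg algebra. We obtain a presentation of $D$ with generators $H_0(L)$ and relations $H_1(L)$.

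Let $e_k\Pi_\Delta e_k$ have a basis in lengths $2a_i-2$. Then $D$ has generators in degrees $2a_i$, and equally many relations, in degrees $2(h+1-a_i)$. Being finite-dimensional, it is a complete intersection. With $q$ in degree $2$, its Hilbert series is
\begin{equation}\label{eq:series}
\prod_i\frac{1-q^{h+1-a_i}}{1-q^{a_i}}.
\end{equation}

Let $C$ be the adjacency matrix of $\Delta$, and put $U_0=1$, $U_1=C$ and $U_{n+1}=CU_n-U_{n-1}$. The part of $e_k\Pi_\Delta e_k$ of length $n$ has dimension $(U_n)_{kk}$ for $n\le h-2$, and vanishes for larger $n$ \cite{MOV}. This gives the following values.
\[\begin{array}{l|l|l}
\Delta\text{ and }k&h&a_i\\\hline
A_n,\ 2k\le n+1&n+1&1,2,\dots,k\\
D_n,\text{ vector}&2n-2&1,\ n-1\\
D_n,\text{ half-spin}&2n-2&1,3,\dots,2\lfloor n/2\rfloor-1\\
E_6&12&1,4\\
E_7&18&1,5,9
\end{array}\]
The Poincar\'e polynomial of $G/P$ is $\prod(1-q^{d})/\prod(1-q^{d'})$. Here $d$ and $d'$ run through the degrees of $W$ and of $W_k$ on the reflection representation of $W$. In each row, cancelling common factors leaves \eqref{eq:series}.
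\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flag}]
We deform $D$ and apply the reflections of \cite{CBH,Lu00}. Let $R=\C[\lambda_j\mid j\in\Delta]$, where the $\lambda_j$ are the simple roots, placed in degree $2$. Define the $R$-algebra $\widetilde\Pi$ in the same way as $\Pi'$, but with relations $r_j=\lambda_je_j$. Put $\widetilde D=(e_\infty\widetilde\Pi e_\infty)^\ab$. Then $\widetilde D/R_+\widetilde D=D$. By Lemma~\ref{lem:series}, $\widetilde D$ is generated as an $R$-module by $\nu=|W/W_k|$ elements.

Fix $j\in\Delta$, with reflection $\rho_j\in W$. Let $N$ be the matrix with entries $N_{cc'}=\epsilon(c)c^*c'$, indexed by the arrows ending at $j$. As in Section~\ref{sec:presentation}, the algebra $(1-e_j)\widetilde\Pi(1-e_j)$ is generated by these entries and the arrows not meeting $j$. Its relations are $N^2=\lambda_jN$ and the relations at the other vertices of $\Delta$. If $c$ starts at $l\in\Delta$, then $r_l$ contains the term $-N_{cc}$, and $\rho_j(\lambda_l)=\lambda_l+\lambda_j$. The substitution
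\[N\mapsto N-\lambda_j,\qquad\lambda\mapsto\rho_j(\lambda)\]
therefore preserves all the relations. It induces a graded $\rho_j$-semilinear automorphism $\sigma_j$ of $\widetilde D$, which is the identity on $D$.

Let $\Gamma$ be the group generated by the $\sigma_j$, and write $g\mapsto\bar g$ for its map onto $W$. We have $\sigma_j(b^*b)=b^*b-\delta_{jk}\lambda_k$. So $z=b^*b-\varpi$ is $\Gamma$-invariant.

Let $\varphi\colon\widetilde D\to R$ kill all nontrivial paths. For $g\in\Gamma$, the map $\varphi_g=\bar g^{-1}\varphi g$ is an $R$-algebra homomorphism with $\varphi_g(z)=-\bar g^{-1}\varpi$. This takes $\nu$ different values. Let $K$ be the fraction field of $R$. It follows that $\widetilde D$ is free of rank $\nu$, that $\widetilde D\otimes_RK\cong K^\nu$, and that the $\nu$ projections are the $\varphi_g$. They are distinguished by their values on $z$.

An element of the kernel of $\Gamma\to W$ permutes the factors of $K^\nu$, so it has finite order. It is $R$-linear and trivial on $D$, so it is unipotent in each degree. Hence it is the identity, and $\Gamma=W$. By averaging, a homogeneous basis of $D$ lifts to an invariant $R$-basis of $\widetilde D$. Therefore
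\[\widetilde D=R\otimes_{R^W}\widetilde D^W.\]

Now $\varphi_g=\varphi$ for $g\in W_k$, so $\varphi$ maps $\widetilde D^W$ to $R^{W_k}$. This map is injective, since an invariant killed by $\varphi$ is killed by every $\varphi_g$. Its source and target have the same Hilbert series by Lemma~\ref{lem:series}, so it is an isomorphism. Borel's presentation then gives
\[D\cong R^{W_k}/R^W_+R^{W_k}=H^*(G/P,\C).\]
The element $b^*b$ is the image of $z$ in $D$, so it corresponds to $-\varpi$.
\end{proof}

\end{document}
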